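\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\RC}{\mathcal{RC}^+}
\newcommand{\Jac}{\overline{\mathcal J}_4}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[All the fibres of the ramified Prym map]{All the fibres of the Prym map with two branch points in low genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

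\begin{abstract}
The Prym map $\cP_{g,2}:\cR_{g,2}\to\cA_g$ has positive dimensional general fibre exactly when $1\le g\le4$. In this range we describe the fibre over every point of $\cA_g$. For $g=4$ we use an extension of Donagi's map, which attaches a cubic threefold with at most nodes to every indecomposable fourfold that is not a Jacobian. We also determine the image of $\cP_{g,2}$. The indecomposable varieties that it misses are the non-Jacobian fourfolds with $9$ or $10$ vanishing theta-nulls and five fourfolds attached to the Fermat cubic.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $\pi:D\to C$ be a double covering of a smooth complex projective curve of genus $g\ge1$, branched at $r>0$ points. The kernel $P(\pi)$ of the norm map $JD\to JC$ is a polarized abelian variety of dimension $g-1+\frac r2$. This defines the Prym map $\cP_{g,r}$ on the moduli space $\cR_{g,r}$ of such coverings. For $r=2$ the polarization is twice a principal one, and we get
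\[
\cP_{g,2}:\cR_{g,2}\longrightarrow\cA_g .
\]

For unramified coverings in low genus, the fibres of the Prym map are treated in Donagi's article \cite{Do}. In genus $5$ he constructs a birational map $\kappa:\cA_4\dashrightarrow\RC$, where $\RC$ parametrizes smooth cubic threefolds $V$ with an even $2$-torsion point $\delta\in JV$. Izadi \cite{Iz} studied this map through second order theta functions and gave an explicit open set on which it is an isomorphism. Singular cubics appear in this setting in \cite{Do} and in Donagi--Livn\'e \cite{DL}. Fourfolds with many vanishing theta-nulls were studied by Varley \cite{Va} and Debarre \cite{De1}.

In the ramified case, $\cP_{g,r}$ is injective for $r\ge6$ (\cite{Ik}, \cite{NO}). Its general fibre has positive dimension only for $r=2$, $g\le4$ and for $r=4$, $g\le2$ \cite{MP}. Frediani, Naranjo and Spelta \cite{FNS} described the \emph{general} fibre in these six cases. Lahoz, Naranjo and Rojas \cite{LNR} later determined the singularities of the curve that occurs for $(g,r)=(4,2)$, again over a general point. Some special fibres are studied in \cite{NO} and \cite{GS}. In particular, by \cite{NO} the general fibre of $\cP_{g,2}$ on coverings of hyperelliptic curves is birational to a plane.

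Here we remove the genericity hypothesis in the four cases with $r=2$. The two cases with $r=4$ are not treated. We need the following varieties.

\begin{itemize}
\item Let $H$ be a hyperelliptic curve with branch set $W_H\subset\PP^1$, and embed $\PP^1$ in $\PP^2$ as a conic. Blow up $\PP^2$ along $W_H$, and remove the strict transforms of the conic and of all lines through two points of $W_H$. Call the result $\Sigma_H$.
\item For hyperelliptic or elliptic curves $H_1,H_2$, let $\Sigma_{H_1,H_2}$ be the surface of those $\gamma\in\mathrm{PGL}_2$ for which $\gamma(W_{H_1})\cap W_{H_2}$ is a single point. It is acted on by the group $G_{H_1,H_2}$ generated by $\Aut(\PP^1,W_{H_1})\times\Aut(\PP^1,W_{H_2})$ and, if $H_1=H_2$, by $\gamma\mapsto\gamma^{-1}$.
\item For a smooth curve $X$, let $T_X\subset\mathsf G^1_4(X)$ be the set of base point free pencils having exactly one member of the form $2x+2y$. In genus $3$, $\mathsf G^1_4(X)$ is the blow-up of $\operatorname{Pic}^4(X)$ at $\omega_X$, and $i$ denotes its involution induced by $L\mapsto\omega_X^{2}\otimes L^{-1}$.
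\end{itemize}

A line $r$ on a smooth cubic threefold $V$ is of the second type if some plane cuts $2r+l$ on $V$. We then call $l$ its residual line.

\begin{teo}\label{main}
Let $A$ be any principally polarized abelian variety of dimension $1\le g\le4$, and let $\Phi=\cP_{g,2}^{-1}(A)$.
\begin{enumerate}
\item[a)] If $g=1$, then $\Phi\cong(A\smallsetminus A_2)/\Aut(A)$.
\item[b)] If $A$ is decomposable, then $\Phi$ is empty unless $A=JH_1\times JH_2$ with $H_1,H_2$ hyperelliptic or elliptic. In that case $\Phi\cong\Sigma_{H_1,H_2}/G_{H_1,H_2}$.
\item[c)] If $A=JH$ with $H$ hyperelliptic of genus $2$ or $4$, then $\Phi\cong\Sigma_H/\Aut(H)$.
\item[d)] Let $A=JX$ with $X$ of genus $3$. If $X$ is not hyperelliptic, then $\Phi\cong T_X/(\langle i\rangle\times\Aut(X))$. If $X$ is hyperelliptic, then $\Phi$ has two irreducible components. One is $\Sigma_X/\Aut(X)$, and its complement is $T_X/(\langle i\rangle\times\Aut(X))$. The two components meet along the image of the exceptional curves of $\Sigma_X$.
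\item[e)] If $A=JX$ with $X$ non-hyperelliptic of genus $4$, then $\Phi\cong T_X/\Aut(X)$.
\item[f)] Let $A$ be an indecomposable fourfold which is not a Jacobian. Donagi's map extends to $A$ and gives a cubic threefold $V_A$ with at most nodes, one for each vanishing theta-null of $A$. We have $\Phi\cong\Gamma_A/\Aut(A)$, where $\Gamma_A$ is the curve of Definition \ref{active} in a double covering of the Fano surface of $V_A$.

If no theta-null vanishes and $\kappa(A)=(V,\delta)$, then $\Gamma_A$ is the curve of lines $r\subset V$ of the second type such that the Weil pairing $e_2(\delta,[r-r'])$ equals $-1$ for every $r'\ne r$ with the same residual line as $r$.
\end{enumerate}
\end{teo}

For general $A$ this recovers the descriptions in \cite{FNS}, with some corrections (Remarks \ref{corr1} and \ref{corr2}). It also allows us to decide which fibres are empty.

\begin{teo}\label{image}
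An indecomposable principally polarized abelian variety of dimension at most $4$ is the Prym variety of a double covering of smooth curves branched at two points, with exactly the following exceptions:
\begin{enumerate}
\item[i)] the non-Jacobian fourfolds with $9$ or $10$ vanishing theta-nulls, which form a curve in $\cA_4$;
\item[ii)] five non-Jacobian fourfolds without vanishing theta-nulls, namely those for which $V_A$ is the Fermat cubic.
\end{enumerate}
\end{teo}

Section 1 recalls the polygonal constructions and Donagi's map, and proves some lemmas on plane quintics. Sections 2, 3 and 4 treat the fibres over Jacobians and products. The main work is part f). We extend $\kappa$ in Section 5 and describe the fibres in Section 6. Theorem \ref{image} is proved in Section 7.

\section{Preliminaries}

\subsection{Conventions}
Moduli spaces are coarse and fibres carry their reduced structure. The group $\Aut(A)$ preserves the origin and the polarization, and $A_2$ is the $2$-torsion subgroup. An arc has its general point in whichever dense open set is under discussion, and we make finite base changes on arcs without mention.

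We use Zariski's main theorem in two forms. A quasi-finite birational morphism to a normal variety is an open immersion. A rational map from a normal variety to a projective variety is regular at any point where its limits along arcs form a finite set.

A point of $\cR_{g,r}$ is a triple $(C,\eta,B)$ with $B\in|\eta^{2}|$ reduced. For $r=2$ we write $B=b_1+b_2$. The codifferential of $\cP_{g,r}$ is the multiplication map (see \cite{MP})
\begin{equation}\label{codiff}
\operatorname{Sym}^2H^0(\omega_C\otimes\eta)\longrightarrow H^0(\omega_C^{2}(B)).
\end{equation}

\subsection{The bigonal and trigonal constructions}
Let $H\to\PP^1$ be hyperelliptic of genus $g\ge2$, and let $f:\PP^1\to\PP^1$ be a map of degree $2$ which is injective on $W_H$. The liftings of the fibres of $f$ form a curve $D\subset H^{(2)}$. Let $\pi:D\to C$ be its quotient by the hyperelliptic involution of $H$.

\begin{teo}[{\cite[\S2.3]{Do}, \cite{Pa}}]\label{bigonal}
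The assignment $(H,f)\mapsto\pi$ is a bijection, on isomorphism classes, onto the coverings in $\cR_{g,2}$ with $C$ hyperelliptic and $b_1+b_2\notin g^1_2$. Moreover $P(\pi)\cong JH$.
\end{teo}

In Donagi's extension of Recillas' construction, the members $2x+2y$ of a tetragonal pencil correspond to the nodes of the trigonal curve. The case of one node reads as follows.

\begin{teo}[{\cite{Re}, \cite[Theorem 2.9]{Do}; see also \cite{LO}}]\label{trigonal}
Let $g\ge3$. Consider pairs $(\pi,M)$, where $\pi\in\cR_{g,2}$ and $M$ is a base point free $g^1_3$ on $C$ with a member containing $b_1+b_2$. Their moduli space is isomorphic to that of smooth curves $X$ of genus $g$ with a point of $T_X$. Moreover $P(\pi)\cong JX$.
\end{teo}

A pencil in $T_X$ is never a composite of two maps of degree $2$, since a double covering of $\PP^1$ has at least two branch points.

\subsection{Symmetric matrices}
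The next lemma is in the spirit of Wall \cite{Wa}. Let $M$ be a symmetric $n\times n$ matrix of functions on a smooth surface $S$. Put $Q=\{\det M=0\}$ and $N=\{u^tMu=0\}\subset S\times\PP^{n-1}$, and let $z\in Q$.

\begin{lemma}\label{local}
\begin{enumerate}
\item[a)] If $M(z)$ has corank $1$, then $N$ is smooth over $z$ if and only if $Q$ is smooth at $z$. Otherwise $N$ has one singular point over $z$, which is of type $A_k$ exactly when $(Q,z)$ is.
\item[b)] If $M(z)$ has corank $2$, then $z$ is a node of $Q$ if and only if $N$ is smooth over $z$. It is a cusp if and only if $N$ has a single singular point over $z$ and this point is a node. If the singular points over $z$ are two nodes, then $z$ is a tacnode.
\item[c)] If $M(z)$ has corank at least $3$, then $Q$ has multiplicity at least $3$ at $z$. If moreover $N$ has only nodes over $z$, then it has four, and $z$ is an ordinary triple point.
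\end{enumerate}
\end{lemma}

\begin{proof}
After splitting off a unimodular block we may assume $M(z)=0$. This proves a). Let $x,y$ be coordinates at $z$. The singular scheme of $N$ meets the fibre over $z$ in the base scheme of the quadrics $\partial_xM(z)$ and $\partial_yM(z)$. So this base scheme is finite and reduced if $N$ has only nodes over $z$.

In c) this forces corank $3$ and four distinct base points. The pencil of conics then has three distinct singular members, so the tangent cone of $Q$ consists of three distinct lines.

In b) write $M=\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$ and let $\mathfrak m$ be the maximal ideal. Up to a change of coordinates there are four cases.
\begin{itemize}
\item With no base point, $a=x$, $c=y$ and $b\in\mathfrak m^2$. Then $z$ is a node.
\item With one simple base point, $a\in\mathfrak m^2$, $b=x$ and $c=y$. This point is a node of $N$ exactly when $a_{yy}(z)\ne0$, that is, when $ay-x^2$ defines a cusp.
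\item With two base points, $a,c\in\mathfrak m^2$ and $b=x$. Then $ac-x^2$ defines neither a node nor a cusp. Both points are nodes when $a_{yy}c_{yy}\ne0$ at $z$, and then $z$ is a tacnode.
\item If the base scheme is non-reduced or infinite, then $a,b\in\mathfrak m^2$ and $\det M\in\mathfrak m^3$.\qedhere
\end{itemize}
\end{proof}

We call a plane quintic \emph{good} if its only singularities are nodes and ordinary cusps.

Let $Y\subset\PP^4$ be a complete intersection of three quadrics with at most nodes, and let $Q(Y)$ be the discriminant of its net. For each node $x$ of $Y$, exactly one quadric $z(x)$ of the net is singular at $x$. The points $(z(x),x)$ are all the singular points of $N$. They are nodes, as one sees by using two other quadrics of the net as coordinates at $x$.

\begin{cor}\label{net}
The quintic $Q(Y)$ is GIT stable, and it is good if $Y$ has at most one node. When $Q(Y)$ is good, $x\mapsto z(x)$ is a bijection from the nodes of $Y$ to the set formed by the cusps of $Q(Y)$ and its nodes of corank $1$.
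\end{cor}

\begin{proof}
By Lemma \ref{local}, $Q(Y)$ has only singularities $A_1,A_2,A_3,D_4$. Their log canonical thresholds exceed $3/5$, which implies stability \cite[\S10]{Ha}. The other assertions follow directly from the lemma.
\end{proof}

Cubic threefolds with only $A_1$ and $A_2$ singularities are also stable \cite{Al}. We will use repeatedly that an isomorphism between two families of stable hypersurfaces over a punctured disc extends to the centre, provided both central fibres are stable.

\subsection{Theta characteristics on plane quintics}
A theta characteristic on a reduced plane quintic $Q$ is a torsion free sheaf $\theta$ of rank one with $\theta\cong\mathcal Hom(\theta,\omega_Q)$. By \cite[Theorem B]{Be4} it is the cokernel of a symmetric matrix with determinant $Q$, unique up to congruence. The $(j,k)$ entry has degree $(d_j+d_k)/2$, and it vanishes if this number is not positive. Here $d_1\ge\dots\ge d_n$ are odd integers with sum $5$.

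We have $d_{j+1}+d_{n+1-j}\ge2$ for $1\le j<n$, since otherwise the square of a corner minor divides the determinant. Hence $d_1\le6-n$, and the type $(d_1,\dots,d_n)$ is one of
\begin{equation}\label{types}
(1,1,1,1,1),\qquad(3,1,1),\qquad(3,3,-1),\qquad(5).
\end{equation}
These have $h^0(\theta)=0,1,2,3$ respectively, and the last one is $\OO_Q(1)$.

If $Q$ is good, normalize it at the points where $\theta$ is not invertible. Then $\theta$ is the direct image of a square root of the dualizing sheaf of this partial normalization. So a good quintic has finitely many theta characteristics.

\begin{lemma}\label{limit}
Let $Q_t$ be a family of plane quintics over a disc, smooth for $t\ne0$ and with $Q_0$ good. Let $\alpha_t\in(JQ_t)_2$ be a family of $2$-torsion points, $t\neq 0$.
\begin{enumerate}
\item[a)] The sheaves $\theta_t=\alpha_t(1)$ extend to a flat family of theta characteristics. In any such family, $\theta_0$ is invertible at $z$ if and only if $\alpha_t$ is trivial on the Milnor fibre of $z$.
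\item[b)] If $h^0(\theta_t)=1$ for $t\ne0$, then $\theta_0$ has type $(3,1,1)$, and the matrices of $\theta_t$ can be chosen to converge to that of $\theta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The total space $S$ of the family is a normal Gorenstein surface. After a base change, $\alpha_t$ defines a normal double covering of $S$ which is \'etale outside $\operatorname{Sing}Q_0$. The anti-invariant part $\mathcal L$ of its structure sheaf is reflexive and self-dual. It is therefore Cohen--Macaulay, and $\mathcal L(1)$ is a flat family of theta characteristics. Conversely, every such family defines a covering of this kind.

The sheaf $\mathcal L$ is invertible at $z$ exactly when the covering is trivial on the link of $(S,z)$. The link is an open book whose page is the Milnor fibre. As $Q_0$ is reduced, the first homology of the page surjects onto that of the link. This proves a).

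The parity of $h^0$ is constant in families of theta characteristics, invertible or not \cite{So}. So in b) the type of $\theta_0$ is $(3,1,1)$ or $(5)$, by \eqref{types}. In the second case the covering would be \'etale and trivial over $Q_0$, hence trivial, and $h^0(\theta_t)$ would be $3$. Thus the Hilbert function of $\theta_t$ is constant. The resolution of $\theta_0$ then lifts to the family, and the symmetrization in \cite{Be4} applies over the local ring of the disc.
\end{proof}

A matrix of type $(3,1,1)$ in $x_0,x_1,x_2$ is the same as a cubic threefold
\[
V:\quad a_{11}u_1^2+2a_{12}u_1u_2+a_{22}u_2^2+2q_1u_1+2q_2u_2+c=0
\]
together with the line $l=\{x_0=x_1=x_2=0\}$. Its determinant $Q_l$ lies in the space of planes $\Pi\supset l$. When $Q_l$ is reduced, the conic bundle $N$ is the blow-up of $V$ along $l$.

We call $\Pi$ \emph{special for $l$} if $\Pi\cdot V=l+2r$ for some line $r$. This means that the matrix has corank $2$ at $\Pi$. Corank $3$ means that $\Pi\subset V$. We call $l$ \emph{good} if $Q_l$ is good.

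\begin{lemma}\label{cubic}
Let $l\subset V$ be good. Every singular point of $V$ on $l$ is a node, and $N$ has a singular point above it. A special plane is a cusp of $Q_l$ if and only if it contains a singular point of $V$.
\end{lemma}

\begin{proof}
Suppose $V$ is singular at the point $u_2=0$ of $l$. Then $a_{11}=0$, the tangent cone is $a_{12}u_2+q_1=0$, and the determinant lies in $(a_{12},q_1)^2$. Suppose the tangent cone is degenerate. Then $(a_{12},q_1)\subset(x,y^2)$ in suitable local coordinates at some point of the plane, and $Q_l$ is not good. So the point is a node. Above it, $N$ is singular where $a_{12}=q_1=0$.

When $a_{11}=0$, these two equations hold at every special plane. Also $N\to V$ is an isomorphism off $l$, and $N$ is smooth over the smooth locus of $V$. Hence $N$ is singular over a special plane exactly when that plane meets $\operatorname{Sing}V$. We conclude by Lemma \ref{local}.
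\end{proof}

\subsection{Donagi's map}\label{donagi}
Let $\overline\cP_5:\overline\cR_5\to\cA_4$ be Beauville's proper Prym map \cite{Be1}. A covering $y=(\widetilde Y\to Y)$ is of type $(\ast)$ if the fixed points of its involution are exactly the nodes, and the branches there are not exchanged. These coverings form an open set containing $\cR_5$. The complement of $\cR_5$ in it is an irreducible divisor $\Delta^n$. Gluing $b_1$ to $b_2$ identifies $\cR_{4,2}$ with the part of $\Delta^n$ where $Y$ has one node. The divisor $\Delta^n$ dominates $\cA_4$ \cite[Proposition 1.2]{FNS}.

Let $Q$ be a smooth plane quintic. Let $\sigma,\nu\in JQ_2$ be orthogonal, with $h^0(\sigma(1))=1$ and $h^0(\nu(1))=0$.
\begin{itemize}
\item The matrix of $\sigma(1)$ gives a smooth cubic $V$ with a line $l$, and $JV=P(Q,\sigma)$. The class of $\nu$ in $\sigma^\perp/\sigma=JV_2$ is a point $\delta$. The points obtained in this way are called even.
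\item The matrix of $\nu(1)$ gives a smooth curve $Y$ of genus $5$, and $JY=P(Q,\nu)$. The class of $\sigma$ in $\nu^\perp/\nu=JY_2$ defines a covering $y\in\cR_5$.
\end{itemize}
Every $y\in\cR_5$ with $Q(Y)$ smooth comes from a unique triple $(Q,\sigma,\nu)$.

\begin{teo}[{\cite[\S5]{Do}}]\label{don}
There is a birational map $\kappa:\cA_4\dashrightarrow\RC$ with $\kappa(P(y))=(V,\delta)$. For general $(V,\delta)$ the fibre of $\overline\cP_5$ is an \'etale double covering of the Fano surface $F(V)$. The two points over a general line $l$ are given by the two liftings $\nu$ and $\nu+\sigma$ of $\delta$.
\end{teo}

\section{Cases $g=1$ and $g=2$}

We treat coverings of hyperelliptic curves of any genus, since they are needed again for $g=3,4$. The first statement follows Mumford \cite[\S7]{Mu}.

\begin{prop}\label{conj}
Suppose $b_1+b_2$ is the fibre over $\infty$ of a double covering $x:C\to\PP^1$. Then $\pi$ corresponds to a unique partition of the branch set of $x$ into two sets $S_1,S_2$ of odd cardinality. Moreover $P(\pi)\cong JH_1\times JH_2$, where $H_j\to\PP^1$ is the double covering branched at $S_j\cup\{\infty\}$.
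\end{prop}

\begin{proof}
The square root of $\prod_{w\in S_1}(x-w)$ defines a covering of $C$ branched at $b_1+b_2$, namely the normalization of $H_1\times_{\PP^1}H_2$. The $2^{2g}$ partitions give distinct coverings, hence all of them. The pull-backs of $JH_1$ and $JH_2$ are orthogonal subvarieties of $P(\pi)$, and each pull-back map doubles the principal polarization. So $JH_1\times JH_2\to P(\pi)$ is an isomorphism of principally polarized varieties.
\end{proof}

For $g\ge2$ let $\cH_g\subset\cR_{g,2}$ be the locus where $C$ is hyperelliptic. Both $\cH_g$ and its sublocus $\{b_1+b_2\in g^1_2\}$ are locally finite quotients of smooth varieties, so they are normal.

\begin{prop}\label{hyp}
The image of $\cH_g$ consists of the varieties $JH$ and $JH_1\times JH_2$, with $H$ hyperelliptic and $H_1,H_2$ hyperelliptic or elliptic. The corresponding fibres of $\cP_{g,2}|_{\cH_g}$ are $\Sigma_H/\Aut(H)$ and $\Sigma_{H_1,H_2}/G_{H_1,H_2}$.
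\end{prop}

\begin{proof}
The first assertion follows from Theorem \ref{bigonal} and Proposition \ref{conj}. A covering with Prym variety $JH_1\times JH_2$ amounts to placing $W_{H_1}$ and $W_{H_2}$ on one line with exactly one common point. So $\Sigma_{H_1,H_2}/G_{H_1,H_2}$ maps bijectively onto that fibre.

Now fix $H$. Maps of degree $2$ from the conic are projections from points $o$ outside it. Such a map is injective on $W_H$ when $o$ lies on no line through two points of $W_H$. So the complement of the exceptional curves in $\Sigma_H$ parametrizes the coverings of Theorem \ref{bigonal}. We extend this family across the exceptional curves.

Write $H$ as $w^2=h(u)=u\,h_1(u)$ with $h_1=\prod_{j=1}^{2g+1}(u-u_j)$, and write the conic as $(1:u:u^2)$. Put $o=(1:-\varepsilon s:-\varepsilon)$. Then $(\varepsilon,s)$ is a chart of the blow-up at $u=0$. The exceptional curve meets $\Sigma_H$ in the set where $\varepsilon=0$ and $s\ne1/u_j$ for all $j$.

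The projection from $o$ is $x=(u^2+\varepsilon)/(u+\varepsilon s)$. If $u',u''$ are the two preimages of $x$, the curve $C$ is
\[
v^2=h(u')h(u'')=\varepsilon(1-sx)\prod_j\bigl(u_j^2-xu_j+\varepsilon(1-sx)\bigr).
\]
The points $b_1,b_2$ are given by $u'=u''$ and $v=-h(u')$. Put $\varepsilon=e^2$ and replace $v$ by $v/e$. The two points become
\[
x=\pm2e+O(e^2),\qquad v=\mp h_1(0)+O(e).
\]
At $e=0$ we get the smooth curve branched at $1/s,u_1,\dots,u_{2g+1}$, with the two distinct points over $x=0$. So the family of coverings extends, and its Prym variety is still $JH$.

By Proposition \ref{conj}, one set of the limit partition is a single point. If that point were some $u_j$, the Prym variety would vary with $s$. So it is $1/s$. Thus the exceptional curves parametrize exactly the coverings of Proposition \ref{conj} with $H_1=H$ and $H_2=\PP^1$. Hence $\Sigma_H/\Aut(H)$ maps bijectively onto the fibre.

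Finally let $H$, or $H_1$ and $H_2$, vary in moduli. We obtain bijective morphisms onto open subsets of the two normal loci above. These are isomorphisms, and so they induce isomorphisms on fibres.
\end{proof}

\begin{teo}\label{g12}
Theorem \ref{main} holds for $g\le2$.
\end{teo}

\begin{proof}
For $g=2$ we have $\cH_2=\cR_{2,2}$. For $g=1$ apply Proposition \ref{conj} to the pencil $|b_1+b_2|$. The sets $S_1,S_2$ have three points and one point. So $\cR_{1,2}$ is the moduli space of elliptic curves $A=H_1$, with origin over $\infty$, together with a point of $(A\smallsetminus A_2)/\pm1$.
\end{proof}

\begin{remark}\label{corr1}
The general fibre of $\cP_{1,2}$ is thus one line with four punctures. The four lines listed in \cite[Theorem 0.1 a)]{FNS} are identified by the symmetries of the branch set. The description of the general fibre of $\cP_{2,2}$ in \cite{FNS} holds birationally: one must also remove the conic and add the six exceptional curves.
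\end{remark}

\section{Case $g=3$}

\begin{teo}\label{g3}
Theorem \ref{main} holds for $g=3$, and $T_X\ne\emptyset$ for every $X$ of genus $3$.
\end{teo}

\begin{proof}
Let $C$ be a plane quartic and write $K_C=b_1+b_2+p+p'$. The trigonal series through $b_1+b_2$ are $|K_C-p|$ and $|K_C-p'|$. A hyperelliptic curve of genus $3$ has no base point free $g^1_3$. Hence $\cR_{3,2}\smallsetminus\cH_3$ is the quotient of the space of pairs in Theorem \ref{trigonal} by the involution exchanging the two series.

By \cite[\S6.4]{FNS} this involution corresponds to $i$ on a dense subset. It does so everywhere, since $i$ is regular on the relative $\mathsf G^1_4$. So the part of $\Phi$ outside $\cH_3$ is empty if $A$ is decomposable, and it is $T_X/(\langle i\rangle\times\Aut(X))$ if $A=JX$. The part inside $\cH_3$ is given by Proposition \ref{hyp}.

For general $x,y$, the series $|2x+2y|$ is a base point free pencil. It has a second double member only if $x+y\in W_2(X)+\alpha$ for some nonzero $\alpha\in JX_2$, which is a proper closed condition. So $T_X\ne\emptyset$.

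Let $X$ be hyperelliptic. No pencil of $T_X$ lies in $|K_X|$, so $T_X$ is open in the image of $X^{(2)}$ and is an irreducible surface. Hence $\Phi$ has two components, both of dimension $2$.

In the Kuranishi space of a covering, the scheme-theoretic fibre is then a complete intersection. By \eqref{codiff} it is singular exactly when $|\omega_C\otimes\eta|$ maps $C$ to a conic. As this series has degree $5$, that means that $C$ is hyperelliptic and $\eta=\OO_C(w)$ with $w$ a Weierstrass point. These are the coverings on the exceptional curves.

So the fibre is reduced, and its components meet nowhere else. Along the exceptional curves, the branch consisting of hyperelliptic coverings is smooth, with the coordinates $(s,e)$ used above. Since the fibre is singular there, the other component passes through these points.
\end{proof}

\section{Case $g=4$: Jacobians and products}

Let $\Jac\subset\cA_4$ be the closure of the Jacobian locus. It contains all decomposable fourfolds, and it is the zero locus of the Schottky form, of weight $8$ \cite{Ig}. Put
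\[
U=\cA_4\smallsetminus\Jac,\qquad\cY=\overline\cP_5^{-1}(U).
\]

\begin{prop}\label{Y}
\begin{enumerate}
\item[a)] A covering of type $(\ast)$ has Prym variety in $\Jac$ if and only if $Y$ is a limit of trigonal curves.
\item[b)] The points of $\cY$ are the coverings of type $(\ast)$ for which $\omega_Y$ embeds $Y$ as a complete intersection of three quadrics. Two complementary subcurves of such a curve meet in at least four points.
\item[c)] No divisor of $\cY$ maps to a subset of codimension at least $2$ in $U$.
\end{enumerate}
\end{prop}

\begin{proof}
a) On $\cR_5$ the Hodge class of the Prym varieties equals $\lambda$ up to torsion. The trigonal divisor $T$ has class $8\lambda$ \cite{HM}, and it maps to $\Jac$ \cite{Re}. So the Schottky form has divisor $T+E$ on $\cR_5$, with $E$ effective and torsion. Regular functions on $\cR_5$ are constant, since its Satake boundary has codimension at least $2$. Hence $E=0$.

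Among coverings of type $(\ast)$, the preimage of $\Jac$ is a divisor which does not contain $\Delta^n$. It is therefore the closure of $T$. Since the forgetful map to $\overline{\mathcal M}_5$ is open, this is the preimage of the closure of the trigonal locus.

b) Being a complete intersection is an open condition which fails for trigonal curves. With a), this gives one inclusion.

Conversely, let $y\in\cY$. Its Prym variety is neither a product nor a Jacobian. By \cite[Lemma 4.11 and \S5]{Be1}, $y$ is of type $(\ast)$ and complementary subcurves of $Y$ meet in at least four points. By a), $Y$ is not a double covering of $\PP^1$. So $\omega_Y$ embeds $Y$ as a projectively normal curve \cite{FT}.

This curve is arithmetically Gorenstein of codimension $3$, with $h$-vector $(1,3,3,1)$. By \cite{BE} its ideal is generated either by three quadrics, or by three quadrics and two cubics which are the Pfaffians of a skew $5\times5$ matrix. Such matrices form a vector space whose general member defines a smooth trigonal curve. So a) excludes the second case.

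c) By \cite{Pu}, $\lambda$ generates the rational Picard group of $\cR_5$. It is torsion on $\cR_5\smallsetminus T$. So any prime divisor $E\subset\cY$ is $\mathbb Q$-linearly equivalent to $c\Delta^n$ for some $c$.

Suppose $E$ does not dominate $U$. A general fibre is a complete surface which misses $E$ and meets $\Delta^n$ in a curve, so $c=0$. Then $E$ is the zero set of a regular function. This function descends to the Stein factorization of $\cY\to U$, so $E$ maps onto a divisor.
\end{proof}

\begin{teo}\label{g4}
Theorem \ref{main} holds for $A\in\Jac$.
\end{teo}

\begin{proof}
Let $\pi\in\cR_{4,2}\smallsetminus\cH_4$ have Prym variety in $\Jac$. By Proposition \ref{Y} a), the curve $Y=C/(b_1\sim b_2)$ carries a torsion free sheaf of rank one and degree $3$ with two independent sections. As $C$ is not hyperelliptic, this sheaf is invertible and generated by these sections. So $C$ has a $g^1_3$ through $b_1+b_2$.

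This series is unique and varies algebraically with $\pi$, because it is spanned by the divisor cut on the canonical curve by the line $b_1b_2$. By Theorem \ref{trigonal}, the part of $\Phi$ outside $\cH_4$ is $T_X/\Aut(X)$ if $A=JX$, and is empty if $A$ is decomposable.

If $X$ is hyperelliptic of genus $4$, every map $X\to\PP^1$ of degree $4$ factors through the $g^1_2$, by the Castelnuovo--Severi inequality. So $T_X=\emptyset$ in that case. We conclude by Proposition \ref{hyp}.
\end{proof}

\section{Case $g=4$: the extension of Donagi's map}

Let $\cC$ be the moduli space of cubic threefolds with at most nodes. It is open in the GIT compactification $\overline\cC$. Let $\cY^*\subset\cY$ be the open set where $Q(Y)$ is good. By Corollary \ref{net} it contains every $y\in\cY$ for which $Y$ has at most one node.

\begin{prop}\label{regular}
Let $y\in\cY^*$. Along any arc tending to $y$, the pairs $(V_t,l_t)$ of \S\ref{donagi} have a limit $(V,l)$ with $V\in\cC$ and $Q_l=Q(Y)$. For each node $x$ of $Y$, the plane $z(x)$ is special for $l$. The rational map $\cY\dashrightarrow\cC$ is regular at $y$.
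\end{prop}

\begin{proof}
Lemma \ref{limit} b) gives a limit $(V,l)$ with $Q_l=Q(Y)$. By Lemmas \ref{local} and \ref{cubic}, $V$ has only $A_1$ and $A_2$ singularities, so it is stable. An $A_2$ point can only come from a cusp of $Q_l$ which is not a special plane. Since $Q(Y)$ has finitely many theta characteristics, there are finitely many possible limits. So the map to $\overline\cC$ is regular on $\cY^*$.

Suppose that $z=z(x)$ is not special for some node $x$. By Lemma \ref{limit} a), $\sigma_t$ is trivial on the Milnor fibre of $z$. In the Kuranishi space of $y$, the locus with smooth discriminant is connected. So the same triviality holds at all points of that locus.

Let $y'$ be a general point of the branch of $\Delta^n$ along which $x$ persists. Then $Q(Y')$ has a singular point $z'$ near $z$, whose Milnor fibre lies in that of $z$. So the limit of $\sigma_t(1)$ at $y'$ is invertible at $z'$. By Lemma \ref{local} a), the cubic attached to $y'$ is singular. But $P(y')$ is a general point of $\cA_4$, because $\Delta^n$ is dominant, so this cubic is smooth. This is a contradiction.

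Thus every $z(x)$ is special. By Corollary \ref{net} this applies to all cusps of $Q_l$, so $V$ has only nodes.
\end{proof}

\begin{prop}\label{meets}
Every fibre of $\cY\to U$ meets $\cY^*$.
\end{prop}

\begin{proof}
Suppose that all curves $Y$ in the fibre over $A$ have at least two nodes. The fibre has dimension at least $2$, so it contains an irreducible surface on which the topological type of $Y$ is constant.

Normalizing $y$ gives coverings $\pi_j\in\cR_{g_j,r_j}$, one for each component of $Y$, and they determine $y$ up to finitely many choices. By Proposition \ref{Y} b), $r_j\ge4$. There is an isogeny $A\to\prod P(\pi_j)$ under which the product polarization pulls back to twice the principal one \cite[\S3]{Be1}. Hence $\sum(g_j-1+r_j/2)=4$, and each $P(\pi_j)$ is constant on our surface.

The map $\cP_{g,r}$ has finite fibres if $g=0$ (Torelli) or if $r\ge6$ (\cite{Ik}, \cite{NO}). We claim that for $r=4$ and $g=1,2,3$ its fibres have dimension at most $1$. By \eqref{codiff}, the kernel of the differential has dimension $1+m$, $1+m$ and $m$ respectively. Here $m$ is the number of independent quadrics containing the image of $C$ in $\PP^g$.

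For $g=1$ we have $m=0$. For $g=2,3$, if the map to $\PP^g$ is birational, the image has degree $2g$ and $m\le g-2$. Otherwise $C$ is hyperelliptic and $\eta=g^1_2$. On that locus $P(\pi)$ is isogenous to the Jacobian of the hyperelliptic curve branched at $W_C$ and at the two points below $B$, so the fibres there are finite. This proves the claim.

It follows that two of the $\pi_j$ have $r_j=4$ and $g_j\ge1$. So $Y$ consists of two elliptic curves meeting at four points. We now produce a smooth curve in the same fibre, by a bielliptic construction (compare \cite[\S3]{Do}).

The dual isogeny $Z_1\times Z_2\to A$ has degree $4$. It pulls the principal polarization back to $L_1\boxtimes L_2$, with $L_j$ of type $(1,2)$. Since $A$ is indecomposable, the kernel is the graph of an isomorphism $\psi:K(L_1)\to K(L_2)$, and neither $(Z_j,L_j)$ is a polarized product.

By \cite{Ba}, $(Z_j,L_j)$ is then the Prym variety of a one-dimensional family of coverings $D_j\to E$ in $\cR_{1,4}$. Pull-back identifies the $2$-torsion of $E$ with $K(L_j)$. The curve $E$ is not constant in this family, because $JD_j$ is isogenous to $E\times Z_j$. So both families dominate the modular curve of level $2$. We can therefore choose $D_1$ and $D_2$ over the same curve $E$, with identifications compatible with $\psi$. After a translation their branch loci are disjoint.

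The diagonal involution of $D_1\times_ED_2$ is free, and the quotient is smooth of genus $5$. Let $A'$ be the Prym variety of this covering. Pull-back gives an isogeny $Z_1\times Z_2\to A'$ under which the principal polarization becomes $L_1\boxtimes L_2$. Its kernel has order $4$ and contains the graph of $\psi$. Hence $A'\cong A$, contrary to our assumption.
\end{proof}

\begin{teo}\label{kappa}
The map $\kappa$ extends to an open immersion of $U$ into the normalization of $\cC$ in $\RC$, and its image contains $\RC$. The number of nodes of the cubic $V_A$ attached to $A\in U$ equals the number of vanishing theta-nulls of $A$.
\end{teo}

\begin{proof}
Let $U'\to U$ be the smooth Galois covering given by level $3$ structures, and let $\cY'$ be the normalization of $\cY\times_UU'$.

\emph{Regularity.} Embed $\overline\cC$ in a projective space. Near $a\in U'$, write the rational map to $\overline\cC$ as $(f_0:\dots:f_m)$, with no common factor. By Proposition \ref{Y} c), the common zero set of the $f_j$ in $\cY'$ has codimension at least $2$.

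By Propositions \ref{regular} and \ref{meets}, the map is regular at some $y\in\cY'$ over $a$. So we may assume that all $f_j/f_0$ are regular at $y$. Near $y$, the zero set of $f_0$ then equals the common zero set, so it is empty. Thus $f_0(a)\ne0$. We obtain a morphism $U\to\cC$, $A\mapsto V_A$.

\emph{Open immersion.} Fix $V$ in the image. It contains a good line $l$, by Proposition \ref{regular}. Suppose $V_A\cong V$, and take an arc $A_t$ tending to $A$. The Fano schemes of cubics in $\cC$ have the expected dimension $2$, so they form a flat family. Hence $l$ is a limit of general lines $l_t\subset V_{A_t}$.

These lines give coverings $y_t$ over $A_t$. By properness, $y_t$ tends to some $y$ over $A$. By stability (Corollary \ref{net}), $Q(Y)\cong Q_l$. This leaves finitely many possibilities for $y$, and so for $A$. Thus $U\to\cC$ is quasi-finite, and Zariski's main theorem gives the open immersion.

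Every $(V,\delta)\in\RC$ has a line with smooth discriminant. By Proposition \ref{Y} b), the associated covering lies in $\cY$. So the image contains $\RC$.

\emph{The family of cubics.} Cubics with nontrivial automorphisms have codimension at least $2$ in $\cC$, and so does their preimage in $U'$. By purity of the branch locus, $U'\to\cC$ lifts to the moduli stack. We get a family $\mathcal V\to U'$. It is unique up to a unique isomorphism, so the Galois group acts on it.

\emph{Nodes.} Let $\mathcal D\subset U$ be the divisor where $V_A$ is singular. We use the following facts from \cite{Be1} and \cite{Iz}, as collected in \cite[Theorems A and B]{LNR}. The coverings of curves with a semicanonical pencil form two irreducible divisors $\mathcal T^e$ and $\mathcal T^o$ in $\cR_5$. The first is the preimage of the divisor $\theta_{\rm null}$, and the second dominates $\cA_4$.

If $V_A$ is smooth, then $A=P(y)$ with $Q(Y)$ smooth. So $Y$ has no semicanonical pencil, and $A\notin\theta_{\rm null}$. Conversely, $Q(Y)$ is singular at all points over $\mathcal D$. So every component of the preimage of $\mathcal D$ is one of $\Delta^n$, $\mathcal T^o$, $\mathcal T^e$. It must be $\mathcal T^e$, because the other two are dominant. Hence $\mathcal D=\theta_{\rm null}\cap U$.

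Let $V_A$ have $k$ nodes. In its Kuranishi space the discriminant has normal crossings and $k$ branches. The germ $(U',a)$ is finite over this space. Off the discriminant it is \'etale in codimension one, hence \'etale. By Abhyankar's lemma it is dominated by a Kummer covering, so each branch has irreducible preimage. Thus the preimage of $\theta_{\rm null}$ has $k$ branches at $a$.

On the other hand, the theta divisor of $A$ has no point of multiplicity at least $4$ \cite{SV}. By the heat equation, each even theta constant vanishing at $a$ defines one smooth branch. These branches are distinct, since only one theta constant vanishes at a general point of $\theta_{\rm null}$ \cite{De2}. So exactly $k$ theta-nulls vanish.
\end{proof}

\section{Case $g=4$: the fibres over non-Jacobians}

Let $\cF\to U'$ be the relative Fano scheme of $\mathcal V$. Where $Q_l$ is smooth, the two liftings $\nu$ of $\delta$ define an \'etale double covering. Let $\widetilde\cF$ be the normalization of $\cF$ in this covering, and let $\widetilde\cF^*$ be its open part over the good lines. Let $\cY'^*$ be the preimage of $\cY^*$ in $\cY'$.

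\begin{prop}\label{iso}
Donagi's construction extends to a Galois equivariant isomorphism $\cY'^*\cong\widetilde\cF^*$ over $U'$. At corresponding points, $Q(Y)\cong Q_l$.
\end{prop}

\begin{proof}
By Theorem \ref{don}, the normal varieties $\cY'$ and $\widetilde\cF$ are birational over $U'$. Let $Z$ be the closure of the graph. It is proper over both. Take $(y,\tilde l)\in Z$, lying over a line $l\subset V_A$, and approach it along an arc.

If $Q(Y)$ is good, stability of the cubics shows that the limit in Proposition \ref{regular} is isomorphic to $(V_A,l)$. So $Q_l\cong Q(Y)$. If $Q_l$ is good, stability of the quintics gives the same conclusion. Hence $\cY'^*$ and $\widetilde\cF^*$ have the same preimage $Z^*$ in $Z$.

A good quintic has finitely many theta characteristics, and $\Aut(V_A)$ is finite. So both projections of $Z^*$ are finite. Being birational, they are isomorphisms.
\end{proof}

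Fix $A\in U$ and a point $a\in U'$ above it. The group $\Aut(A)$ acts on the fibre $\widetilde\cF^*_a$. Let $\tilde l$ be a point of this fibre, lying over the line $l$, and write it as a limit of pairs $(l_t,\nu_t)$. By Lemma \ref{cubic}, a special plane $\Pi$ for $l$ which contains no node of $V_A$ is a node of $Q_l$. Let $v_\Pi\in H_1(Q_{l_t},\mathbb Z/2)$ be its vanishing cycle. The value $\nu_t(v_\Pi)$ does not depend on the arc, because $\widetilde\cF$ is unibranch.

\begin{defin}\label{active}
A special plane $\Pi$ for $l$ is \emph{active} at $\tilde l$ if it contains a node of $V_A$, or if it contains none and $\nu_t(v_\Pi)=0$. We denote by $\Gamma_A\subset\widetilde\cF^*_a$ the set of points with exactly one active plane.
\end{defin}

\begin{teo}\label{fibre}
For every $A\in U$ we have $\cP_{4,2}^{-1}(A)\cong\Gamma_A/\Aut(A)$. This fibre is empty or of pure dimension $1$.
\end{teo}

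\begin{proof}
Let $y$ correspond to $\tilde l$. The cokernel of the net of $Y$ is the limit of $\nu_t(1)$. By Corollary \ref{net} and Lemma \ref{limit} a), the nodes of $Y$ correspond to the cusps of $Q_l$ and to those nodes of $Q_l$ whose vanishing cycle is killed by $\nu_t$. All these points are special planes, by Proposition \ref{regular}. By Lemma \ref{cubic} they are exactly the active ones.

Every covering in $\cY$ of a curve with one node lies in $\cY^*$. So Proposition \ref{iso} identifies $\Gamma_A$ with the points of $\cY'$ over $a$ for which $Y$ has one node. Dividing by the stabilizer of $a$ gives the isomorphism.

Every component has dimension at least $11-10=1$. For the upper bound, consider the line $r$ in an active plane $\Pi$. As $l$ is good, $r$ contains at most one node. So $\Pi$ is the only plane tangent to $V_A$ along $r$, and $r$ lies in no plane of $V_A$. The lines through a node form a curve. The other lines $r$ have normal bundle $\OO(1)\oplus\OO(-1)$, so they do not cover $V_A$. A surface containing a two-dimensional family of lines is a plane, so these lines also form at most a curve.
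\end{proof}

The next corollary completes the proof of Theorem \ref{main}. If two lines $r,r'$ on a smooth cubic have the same residual line, then $2r$ and $2r'$ are rationally equivalent. So the Abel--Jacobi class $[r-r']$ lies in $JV_2$.

\begin{cor}\label{smooth}
Suppose $\kappa(A)=(V,\delta)$ with $V$ smooth. Then $\Gamma_A$ is isomorphic to the open subset of the curve of lines of the second type where $e_2(\delta,[r-r'])=-1$ for all $r'\ne r$ with the same residual line.
\end{cor}

\begin{proof}
Work over the part of $U'$ where the cubic is smooth. There $\cF$ is smooth, every $Q_l$ is nodal, and its nodes are the special planes. The covering $\widetilde\cF\to\cF$ is \'etale on the general fibre and at the general point of each fibre. So it is \'etale, by purity.

For a special plane $\Pi$, Lemma \ref{limit} gives $\sigma_t(v_\Pi)=1$. Hence $\Pi$ is active at exactly one of the two points over $l$. Two special planes $\Pi,\Pi'$ are active at the same point if and only if $\nu_t(v_\Pi+v_{\Pi'})=0$.

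Let $r,r'$ be their double lines. We claim that $v_\Pi+v_{\Pi'}$, viewed in $\sigma_t^\perp/\sigma_t\cong JV_2$ by Poincar\'e duality, equals $[r-r']$. Let $\widetilde Q_l$ be the curve of lines meeting $l$, with its involution $\iota$. It has nodes at $r$ and $r'$. Under $JV\cong P(\widetilde Q_l,Q_l)$, the Abel--Jacobi map on $\widetilde Q_l$ is $p\mapsto\OO(p-\iota p)$, up to a translation (\cite{CG}, \cite{Be2}).

Let $p$ tend to $r$ along a branch with coordinate $u$, where $\iota u=-u$. The function $(u-p)/(u+p)$ equals $-1$ at the node and tends to $1$ elsewhere. So $\OO(p-\iota p)$ tends to the trivial bundle reglued by $-1$ at $r$. This is the pull-back of the analogous bundle on $Q_l$, which deforms to the dual of $v_\Pi$. This proves the claim. The isomorphism $\sigma_t^\perp/\sigma_t\cong JV_2$ respects the Weil pairings \cite{Mu}. So $\Pi$ and $\Pi'$ are active at the same point exactly when $e_2(\delta,[r-r'])=1$.

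Now send $r$ to the point over its residual line at which its plane is active. On the relative curve of lines of the second type this is a continuous lifting to an \'etale covering, hence a morphism. It maps the stated subset bijectively onto the preimage of $\cR_{4,2}$. That preimage is locally a finite quotient of a smooth variety, so it is normal. The bijection is therefore an isomorphism, and we restrict it to the fibre over $a$.
\end{proof}

\begin{remark}\label{corr2}
For general $V$, the curve of residual lines has $1485$ nodes, and $765$ of them come from curves $Y$ with two nodes \cite{LNR}. So the general fibre is the curve of lines of the second type with $1530$ points removed. The curve $\Gamma_0$ of \cite[Theorem 0.1 f)]{FNS} is a proper open subset of it, since it also omits the points over the other $720$ nodes.
\end{remark}

\section{The image of the Prym map}

By Sections 2 and 3, the image contains all hyperelliptic Jacobians and all indecomposable varieties of dimension at most $3$. We go through the remaining fourfolds.

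\begin{prop}\label{imJ}
If $X$ is non-hyperelliptic of genus $4$, then $T_X\ne\emptyset$.
\end{prop}

\begin{proof}
Assume $T_X=\emptyset$ and let $x\in X$ be general. The pencil $|K_X-2x|$ is base point free, and its ramification divisor has degree $14$. For each ramification point $y$, we have $y\ne x$ and $|2x+2y|$ is a base point free pencil. By assumption it has another member $2x'+2y'$.

Put $\alpha=\OO(x'+y'-x-y)$, a nonzero point of $JX_2$. By Riemann--Roch, the morphism $X\to\PP^2$ given by $\omega_X\otimes\alpha$ identifies $x$ and $y$. As $x$ is general, this morphism is not birational.

If its image were a conic, $\alpha$ would be the difference of two distinct trigonal series. Then $\OO_X(2,-2)$ would be trivial, where $X$ is viewed on its smooth quadric. But this bundle has no sections, since $H^0(\OO(2,-2))=H^1(\OO(-1,-5))=0$ on the quadric. So the image is a smooth cubic, and $y=\iota x$ for a bielliptic involution $\iota$.

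The member of $|K_X-2x|$ through $\iota x$ has the form $2\iota x+p+\iota p$, and $p\ne x,\iota x$ for general $x$. So each ramification point is simple, and $X$ has at least $14$ bielliptic involutions. Each has six fixed points, all of them Weierstrass points. Distinct involutions have disjoint fixed loci. This gives $84$ Weierstrass points, whereas $X$ has at most $60$.
\end{proof}

\begin{prop}\label{imS}
If $V_A$ is smooth, then $\Gamma_A=\emptyset$ if and only if $V_A$ is the Fermat cubic. This happens for exactly five $A\in U$.
\end{prop}

\begin{proof}
Put $V=V_A$, and let $Z$ be a component of the curve of lines of the second type. We first show that $Z$ misses $\Gamma_A$ exactly when it is the elliptic curve of lines through an Eckardt point.

If $Z$ misses $\Gamma_A$, there is a fixed nonzero $\alpha\in JV_2$ such that each $r\in Z$ satisfies $[r-r']=\alpha$ for some $r'$. The theta divisor $F(V)-F(V)$ is smooth at $\alpha$ \cite{Be3}. By the tangent bundle theorem \cite{CG}, its projectivized tangent space at $\alpha$ is a hyperplane of $\PP^4$ containing every $r\in Z$. A hyperplane section of $V$ with infinitely many lines is a cone over a smooth plane cubic.

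Conversely, let $Z$ be the base of such a cone. The four lines $r+\beta$, with $\beta$ a $2$-torsion point of $Z$, have the same residual line. The character $e_2(\delta,\cdot)$ is trivial on some $\beta\ne0$. So $r\notin\Gamma_A$.

The curve of lines of the second type is reduced \cite{BB} and has Pl\"ucker degree $90$ \cite{CG}. Each cone contributes degree $3$. So $\Gamma_A=\emptyset$ if and only if $V$ has $30$ Eckardt points (compare \cite{BBo}). This characterizes the Fermat cubic \cite[Theorem 2]{Ro}.

By Theorem \ref{kappa}, it remains to count the orbits of $\Aut(V)=(\mu_3^5/\mu_3)\rtimes S_5$ on even points, for $V$ the Fermat cubic. The formula $\mathfrak q(\nu)=h^0(\nu(1))+1\bmod 2$ defines an invariant quadratic form on $\sigma^\perp/\sigma=JV_2$, whose polarization is the Weil pairing. The even points are those with $\mathfrak q=1$.

By Griffiths' residue description, $\mu_3^5/\mu_3$ acts on $H^{2,1}(V)$ through the characters $\chi_j=\zeta_j\,\zeta_0\cdots\zeta_4$. So $JV_2$ is an orthogonal sum of five copies of $\mathbb F_4$. The group acts through the subgroup of $(\mathbb F_4^*)^5$ of elements with product $1$. The group $S_5$ permutes the summands. It permutes a suitable basis, because $S_4$ has no character of order $3$.

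By invariance, $\mathfrak q=1$ on the nonzero elements of each summand. So the even points are the vectors with $1$, $3$ or $5$ nonzero coordinates. The first two kinds form one orbit each. The third kind forms three orbits, distinguished by the product of the coordinates.
\end{proof}

\begin{prop}\label{imN}
If $V_A$ has $k\ge1$ nodes, then $\Gamma_A=\emptyset$ if and only if $k\ge9$.
\end{prop}

\begin{proof}
Put $V=V_A$. Suppose first that $k\ge9$ and $\tilde l\in\Gamma_A$. By Lemmas \ref{local} and \ref{cubic}, the conic bundle has at least $k$ singular points, and they lie over distinct singular points of $Q_l$.

A quintic with a cusp has at most three components, and so at most eight singular points. Hence the active plane is a node of $Q_l$, over which the conic bundle is smooth. So $Q_l$ has ten nodes and is a union of five lines. The theta characteristic defining $Y$ is invertible at exactly one of these nodes. On the corresponding partial normalization, the dualizing sheaf has degree $-1$ on two of the lines. It has no square root, which is a contradiction.

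Now let $k\le8$. At a node $n$, write $V=\{x_0q+c=0\}$. Then $S=\{q=0\}\subset\PP^3$ is a smooth quadric. The curve $\Lambda=\{q=c=0\}$ is nodal of bidegree $(3,3)$, and its nodes are the projections of the other $k-1$ nodes of $V$.

\emph{Step 1: for some $n$, the curve $\Lambda$ has a component of degree at least $3$.} Otherwise each $\Lambda$ consists of $j$ smooth conics and $6-2j$ lines. It then has $9-j$ nodes, so $j=10-k\in\{2,3\}$. Moreover every node of $V$ lies on exactly $6-2j$ planes of $V$.

After changing $x_0$, we may write $c=h_1h_2h_3$ with $h_1,h_2,h_3$ linear. We may assume that $h_1$ cuts a smooth conic on $S$ and that, if $j=2$, $h_3$ cuts two lines. A point of $\{x_0=q=h_1=h_3=0\}$ is a node of $V$. It lies on the planes $\{x_0=h_1=0\}$ and $\{x_0=h_3=0\}$. If $j=2$, it also lies on the cone over one of the two lines. In both cases it lies on more than $6-2j$ planes, a contradiction.

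\emph{Step 2: construction of a line.} Let $p$ be a general point of a component $Z\subset\Lambda$ of degree at least $3$, and let $L$ be the tangent line at $p$. Then $L\cdot S=2p$. The plane $\Pi$ through $n$ lying over $L$ cuts $2r+l$ on $V$, where $n\in r$ and $n\notin l$.

The line $l$ projects onto $L$, so it contains no node of $V$. The curve $Z$ is not planar, so no plane through $L$ contains a component of $\Lambda$. It follows that $l$ lies in no plane of $V$.

\emph{Step 3: $\Pi$ is the only special plane for $l$.} Another special plane would miss $n$, and would project isomorphically onto a plane $H\supset L$. On $H$, the cubic $c$ would be congruent modulo $q$ to the equation of $L$ times a square. So all local intersection numbers of $H$ with $\Lambda$ would be even.

Suppose $H$ contains a node of $\Lambda$. Projection from this node is birational on $S$, and maps $\Lambda$ to a reduced plane quartic. It maps $H$ to a general tangent line of a component which is not a line. This tangent line meets the quartic transversally at two other points, which avoid any given finite set. This contradicts evenness.

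So $H\cdot\Lambda=2E$, with $E$ a divisor of degree $3$ in the smooth locus of $\Lambda$ and $p\in E$. The sheaf $\omega_\Lambda$ has finitely many square roots. So, as $p$ varies, we get $h^0(E)\ge2$. By Riemann--Roch, $E$ lies on a line, which must be a ruling of $S$. Then $\OO_\Lambda(1,-1)$ is trivial. This is impossible, since $H^0(\OO_S(1,-1))=H^1(\OO_S(-2,-4))=0$.

The conic bundle of $l$ has only nodes, and exactly one of them lies over $\Pi$. So $l$ is good, by Lemma \ref{local}. Its only special plane contains a node of $V$, hence is active. Every point of $\widetilde\cF_a$ over $l$ therefore lies in $\Gamma_A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{image}]
A cubic in $\cC$ has at most ten nodes. So the list of exceptions follows from Theorem \ref{main} and Propositions \ref{imJ}, \ref{imS} and \ref{imN}. The locus in i) is nonempty, since it contains Varley's fourfold \cite{Va}. It is a curve, because $U'$ is locally finite and surjective over the Kuranishi space of the cubic, where the nodes can be smoothed independently.
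\end{proof}

\end{document}
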